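# Sharp threshold and uniqueness for the Sobolev-critical double-power Schrödinger equation in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $2<q<6$ and $t>0$ we study
$$-\Delta u=f(u):=-u+t|u|^{q-2}u+u^5,\qquad u\in H^1(\mathbb R^3).\tag{1}$$
Let $F(u)=\int_0^uf$ and $E_t(u)=\frac12\|\nabla u\|_2^2-\int F(u)$. Let $m(t)$ be the infimum of $E_t$ on the Nehari manifold. A *ground state* is a minimizer for $m(t)$.

Solutions are counted up to translations. A solution is *nondegenerate* if the kernel of $L=-\Delta-f'(u)$ is spanned by the $\partial_iu$. We write $S$ for the Sobolev constant.

### Known results

- For $q>4$, ground states exist for all $t>0$ [6, 15].
- For $q\le4$, Wei and Wu [14] and, independently, Akahori, Ibrahim, Kikuchi and Nawa [3] found a non-explicit threshold $t_q^*>0$. Ground states exist for $t>t_q^*$ and do not exist for $t<t_q^*$. They exist at $t_q^*$ if $q<4$. The case $q=4$, $t=t_4^*$ was left open in [14] and is still listed as open in [4].
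- For $q<4$ and large $t$, Wei and Wu [14] found two positive solutions, as predicted numerically in [9]. Akahori, Ibrahim, Kikuchi, Shibata and Wei [4, Theorem 2.1] proved that there are exactly two for large $t$.
- Uniqueness of positive solutions for all $t$ is known for $5<q<6$ ([12]; see [1, Proposition C.1]). For $4\le q\le5$, the known uniqueness and nondegeneracy results require $t$ to be large or small [2, 5, 8]. The recent global results of Song and Zou [13] concern two subcritical powers.

### New results

Put $t_0=\dfrac{8}{\sqrt3\,\pi}$.

**Theorem A.** *Let $q=4$. If $t\le t_0$, then (1) has no positive solution. If $t>t_0$, it has exactly one, and this solution is a nondegenerate ground state. In particular $t_4^*=t_0$, and there is no ground state at $t=t_4^*$.*

Equivalently, for $\omega>0$ the equation $-\Delta w+\omega w=w^3+w^5$ has a positive $H^1$ solution if and only if $\omega<3\pi^2/64$.

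**Theorem B.** *Let $4<q<6$. For every $t>0$, (1) has exactly one positive solution, and it is a nondegenerate ground state.*

**Theorem C.** *Let $2<q<4$. There is $t_q^\flat$, with $0<t_q^\flat<t_q^*$, such that (1) has no positive solution for $t<t_q^\flat$, at least one for $t=t_q^\flat$, and at least two for every $t>t_q^\flat$. Every positive solution has Morse index $1$ or $2$. The pairs $(\|u\|_\infty,t)$ of all positive solutions form a single $C^1$ curve, and $t\to\infty$ at both of its ends.*

**Corollary D.** *For all $u\in H^1(\mathbb R^3)\setminus\{0\}$,*
$$S^{-3}\|\nabla u\|_2^6>\|u\|_6^6+\frac4{\pi^2}\,\frac{\|u\|_4^8}{\|u\|_2^2},$$
*and the constant $4/\pi^2$ is optimal.*

Theorem A settles the last open case of the existence problem for ground states. Together, the theorems show that (1) has at most one positive solution for every $t$ exactly when $q\ge4$. Theorem C extends the multiplicity result of [14] from large $t$ to the whole interior of the existence range. We do not prove that there are *exactly* two solutions for every $t>t_q^\flat$.

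The main step is Proposition 4. We rewrite the linearized equation as a cooperative system, using two quantities $d,\theta$ that vanish identically on the Aubin–Talenti bubble. The shooting framework and the tuning of a parameter in a comparison function follow Kwong [11]. The pointwise bubble bound in Lemma 7 is of Atkinson–Peletier type [7].

### Standard facts used

Positive solutions are smooth and decay exponentially. After a translation they are radial, with $u'<0$ for $r>0$ [10]. Ground states are, up to sign, positive solutions. Finally, $m(t)\le\frac13S^{3/2}$, and $m(t)$ is attained when the inequality is strict [6, 14].

## 2. Variables adapted to the bubble

In Sections 2–4, $u=u(r)$ is a positive solution and $\alpha=u(0)$. A dot denotes $r\,\frac{d}{dr}$. Put $\sigma=(6-q)/2\in(0,2)$ and
$$x=-\frac{ru'}u,\qquad A=tr^2u^{q-2},\qquad B=r^2u^4,\qquad W=r^2,\qquad N=\sigma A-2W,$$
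$$b=\frac B{3x},\qquad d=x+b-1,\qquad \theta=3d+\frac{A-W}x .$$
Thus $A+B-W=x(\theta+3-3x)$. The radial equation reads $\dot x=x^2-x+A+B-W$. Also $\dot A=A(2-4x+2\sigma x)$ and $\dot B=B(2-4x)$. Hence
$$\begin{aligned}\dot x&=x(\theta+2-2x),&\dot\theta&=\theta(4x-3-\theta)+2N,\\ \dot b&=-b(2x+\theta),&\dot d&=\theta(x-b)-2xd.\end{aligned}\tag{2}$$

As $r\to0$ we have $x\sim f(\alpha)r^2/(3\alpha)$, where $f(\alpha)>0$. So $(A+B-W)/x\to3$.

The function $v=ru$ solves $v''=(1-tu^{q-2}-u^4)v$. Therefore $e^{-r}(v'+v)$ decreases to $0$, and
$$e^rru(r)\ \text{ is increasing.}\tag{3}$$
Moreover, $v'/v+1$ decays exponentially. As $r\to\infty$ this gives $x=1+r+o(1)$, $b\to0$ and $\theta=2r+O(1)$.

**Lemma 1.** *Let $2<q<6$.*

(a) *$\theta>0$, $\theta>2d$ and $\dot x>0$ on $(0,\infty)$.*

(b) *There is $r_N$ with $N>0$ on $(0,r_N)$ and $N<0$ on $(r_N,\infty)$. Moreover $x(r_N)>1/2$, and $\theta/N\to2/5$ as $r\to0$.*

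(c) *There is $r_*$ with $d<0$ on $(0,r_*)$ and $d>0$ on $(r_*,\infty)$.*

*Proof.* Differentiation gives the Pohozaev-type identities
$$(ru^2x\theta)^{\displaystyle\cdot}=2ru^2xN,\qquad \Big(ru^2\big(xd+\tfrac2qA-W\big)\Big)^{\displaystyle\cdot}=2ru^2\big(\tfrac\sigma qA-W\big).$$
Both differentiated quantities vanish at $0$ and at $\infty$, and $A/W$ is strictly decreasing. So each right side changes sign exactly once, from $+$ to $-$, and both quantities are positive.

This gives $\theta>0$ and the existence of $r_N$. It also gives $x(\theta-2d)=xd+A-W>0$, and hence $\dot x=x(\theta-2d+2b)>0$. Since $ru^2xN\sim Cr^5$ at $0$, we get $\theta/N\to2/5$. We record that
$$\int_0^\infty u^2r^2\,dr=\frac{\sigma t}q\int_0^\infty u^qr^2\,dr,\qquad \sigma t\alpha^{q-2}>2.\tag{4}$$

Define $r_0$ by $x(r_0)=1/2$, and suppose $N(r_0)\le0$. Put $s=r/r_0$, $h=u^2/u(r_0)^2$ and $k=q/2$. By (4),
$$\int_0^\infty\big(h^{k-1}/k-1\big)h\,s^2\,ds\ge0.\tag{5}$$
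The integrand is negative for $s>1$. For $s\le1$, the inequality $\dot x>2x(1-x)$ gives $x\le s^2/(1+s^2)$, so $1\le h\le2/(1+s^2)$.

The function $k\mapsto h^{k-1}/k$ is convex. If $k\le2$, it is therefore at most $\max(1,h/2)=1$, which contradicts (5). If $2<k<3$, it is at most $\max(h/2,h^2/3)$. Then $(h^{k-1}/k-1)h$ is at most $2/3$ on $[0,\frac12]$ and at most $-11/75$ on $[\frac12,1]$. Since $\frac23\cdot\frac1{24}<\frac{11}{75}\cdot\frac7{24}$, this also contradicts (5). Hence $r_N>r_0$.

By (4), $t\alpha^{q-2}>1$, so $b(0+)<1$ and $d(0+)<0$. By (2), $(d/u^2)^{\displaystyle\cdot}=\theta(x-b)/u^2$, and $x-b$ increases from a negative value to $+\infty$. Thus $d/u^2$ first decreases and then increases. Since $d\to\infty$, (c) follows. ∎

## 3. Three a priori inequalities

**Lemma 2.** *Let $q\ge4$, that is, $\sigma\le1$. Put $j=b/x$.*

(a) *$-xd>(\frac34-x)\theta$ wherever $x\le\frac34$. On $[r_*,\infty)$ we have $x>\frac34$ and $b<\frac14$. If $\sigma\le\frac12$, then $x>\frac56$ and $b<\frac16$ there.*

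(b) *$W>d^2(1+j)^{-4}$ on $[r_*,\infty)$.*

(c) *If $\frac12\le\sigma\le1$, then $A>B\theta$ on $(0,\infty)$.*

*Proof.* (a) Let $(\bar\sigma,c,x_0)$ be $(1,1,\frac34)$ or $(\frac12,2,\frac56)$, and assume $\sigma\le\bar\sigma$. Put $\zeta=-xd/\theta$. We claim that $\zeta>c(x_0-x)$ as long as $x\le x_0$.

We have
$$N<\bar\sigma(A-W)=\bar\sigma\theta(x+3\zeta),$$
and the inequality stays strict in the limit $r\to0$ after division by $r^2$. Since $\theta/N\to2/5$, it follows that $\zeta(0+)>5/(6\bar\sigma)\ge cx_0$. By (2),
$$\dot\zeta=\zeta(5-8x+\theta)+x(1-2x)-2\zeta N/\theta .$$
At a first point where $\zeta=c(x_0-x)\ge0$, we would have
$$0\ge\dot\zeta+c\dot x>\zeta\big(5-(8+2\bar\sigma)x-6\bar\sigma\zeta\big)+x(1-2x)+2cx(1-x).$$
The right side equals $\zeta/2$ for the first triple and $0$ for the second. This contradiction proves the claim.

Consequently $x(r_*)>x_0$ and $b(r_*)=1-x(r_*)<1-x_0$. Since $x$ increases and $b$ decreases, (a) follows.

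(b) On $(r_*,\infty)$ put $K=d/\big(r(1+j)^2\big)$. Since $\dot j=-2(1+\theta)j$ and $\theta>d$,
$$\frac{\dot K}K=\frac{\dot d}d-1+\frac{4b(1+\theta)}{1+d}>\frac{\dot d}d-1+4b .$$
Where $K\ge1$ we have $W\le d^2$, so $\theta>3d-d^2/x$. As $x>b$, this yields
$$\dot d/d>(3-d/x)(x-b)-2x=1-4b+bd/x .$$
So $\dot K>0$ wherever $K\ge1$. Since $K\to1$ at infinity, $K<1$ everywhere.

(c) We first show that $\theta<3x$. We have $N<A+B-W=x(\theta+3-3x)$, so $(\theta/x)(0+)\le6/5$. Wherever $\theta=3x$,
$$(\theta/x)^{\displaystyle\cdot}=(\theta/x)(6x-5-2\theta)+2N/x<-15+6<0.$$
Hence $\theta/x$ never reaches $3$.

Now $B\theta/A\to0$ as $r\to0$. At a point where $A=B\theta$ we have $3x-3-\theta=W/x-3b(1+\theta)$, and therefore
$$\begin{aligned}(B\theta/A)^{\displaystyle\cdot}&=(4-2\sigma)x-3-\theta+2\sigma B-4W/\theta\\&=W\Big(\frac1x-\frac4\theta\Big)+\Big[(1-2\sigma)x-3b(1+\theta-2\sigma x)\Big].\end{aligned}$$
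The first term is negative. The bracket is affine in $\sigma$, so it suffices to check its sign at the two endpoints.

- At $\sigma=\frac12$ it equals $-3b(1+\theta-x)$. This is negative because $\theta>d>x-1$.
- At $\sigma=1$ it equals $-x-3b(1+\theta-2x)$. This is negative if $x\le\frac12$. If $x>\frac12$, then $\theta>2d$ bounds it above by $-x+3b(1-2b)\le-x+\frac38<0$.

Hence $B\theta/A$ never reaches $1$. ∎

## 4. The linearized equation

Let $\psi$ be the radial solution of $L\psi=0$ with $\psi(0)=1$ and $\psi'(0)=0$. By standard ODE asymptotics, $r\psi\sim ce^{r}$ or $r\psi\sim ce^{-r}$ with $c\ne0$, and these relations may be differentiated. In the second case we say that $\psi$ *decays*.

Since $u'<0$, the operator $L$ is nonnegative on the nonradial spherical harmonics, and its kernel there is spanned by the $\partial_iu$. So $u$ is nondegenerate if and only if $\psi$ does not decay. By Sturm's theorem, the Morse index of $u$ is the number of zeros of $\psi$. This number is at least one because $\langle Lu,u\rangle<0$.

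Put $V=(q-2)A+4B$. For any radial function $\varphi$,
$$r^2L(u\varphi)=-u\big[\ddot\varphi+(1-2x)\dot\varphi+V\varphi\big].$$
The equation for $x$ gives
$$\ddot x+(1-2x)\dot x+V(x-\tfrac12)=N,\qquad V+2N=4(\dot x+x-x^2).\tag{6}$$

Take $\varphi=-\psi/u$ and define
$$X=\frac{2\big[\dot x\varphi-(x-\frac12)\dot\varphi\big]}{x(1+\theta)},\qquad Y=\frac{2\big[\dot\varphi-(1+\theta-2x)\varphi\big]}{1+\theta}.\tag{7}$$
Equivalently, $\varphi=xX+(x-\frac12)Y$ and $\dot\varphi=\dot x(X+Y)-xX$. Differentiating these two relations and using (6), we obtain
$$x\dot X+(x-\tfrac12)\dot Y=-xX,\qquad(\dot x-x)\dot X+\dot x\dot Y=-(\dot x+x)X-NY.$$
Solving for the derivatives gives
$$(1+\theta)\dot X=(4x-3-\theta)X+(2-\tfrac1x)NY,\qquad(1+\theta)\dot Y=-4xX-2NY.$$

For a function $M(r)$, set $U=MY-X$ and
$$\mathcal D[M]=(1+\theta)\dot M-M(4x+4xM-3-\theta)-N\big(2+2M-\tfrac1x\big).$$
Then
$$\begin{aligned}(1+\theta)\dot U&=(4x+4xM-3-\theta)\,U+\mathcal D[M]\,Y,\\(1+\theta)\dot Y&=4x\,U-(4xM+2N)\,Y.\end{aligned}\tag{8}$$

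**Lemma 3.** *Let $M$ be piecewise $C^1$ on $(0,R)$, bounded near $0$, and with only upward jumps. If $\mathcal D[M]\ge0$, then $\psi$ has at most one zero in $(0,R)$. If in addition $R=\infty$, $\mathcal D[M]\not\equiv0$, and $M/r$ has a finite positive limit at infinity, then $\psi\to-\infty$.*

*Proof.* By (7), $Y(0+)=2/\alpha>0$, and $U$ is bounded near $0$. Let $\mu>0$ solve
$$(1+\theta)\dot\mu=-(4x+4xM-3-\theta)\mu .$$
As $r\to0$ we have $\dot\mu/\mu\to3$, so $\mu U\to0$.

As long as $Y>0$, the function $\mu U$ is nondecreasing by (8), so $U\ge0$. The second equation of (8) then prevents $Y$ from vanishing. Thus $Y>0$ and $U\ge0$ on $(0,R)$. By (7), $\dot\varphi>0$ at every zero of $\varphi$ in $(0,R)$, so there is at most one such zero.

Under the additional hypotheses, $U>0$ and $\dot U\ge crU$ for large $r$, with $c>0$. So $U$ grows exponentially. If $\psi$ decayed, (7) would give polynomial bounds for $X$, $Y$ and $U$. Hence $\psi$ grows, and $\dot\varphi/\varphi\sim2r$. Now $Y>0$ and (7) force $\varphi>0$ for large $r$. ∎

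**Proposition 4.** *If $4\le q<6$, then $\psi$ has exactly one zero and $\psi\to-\infty$. In particular, $u$ is nondegenerate and has Morse index one.*

*Proof.* For a constant $\lambda\in[0,1]$ put
$$g_\lambda=(\sigma-\lambda)A-(2-\lambda)W,\qquad Z_\lambda=1-2x(1+\lambda d),$$
$$\Phi_\lambda=(x-b)\theta^2-2(1+\lambda)x\theta d+2\lambda xd^2 .$$
Insert $N=\lambda x(\theta-3d)+g_\lambda$ and $\dot d=\theta(2x-1-d)-2xd$ into $\mathcal D[\lambda d]$. The terms linear in $(\theta,d)$ cancel, and we are left with
$$\mathcal D[\lambda d]=\lambda\Phi_\lambda+g_\lambda Z_\lambda/x.\tag{9}$$

We take $M=\lambda d$, with one value of $\lambda>0$ on $(0,r_*)$ and another on $(r_*,\infty)$. This $M$ is continuous because $d(r_*)=0$. By Lemma 3, it suffices to arrange $\mathcal D[M]>0$ on both intervals.

**Step 1: the interval $(0,r_*)$.** Here $-1<d<0$ and $x<1$, so
$$\Phi_\lambda\ge\theta\big[(2x-1)\theta-2xd\big].$$
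This is positive if $x\ge\frac12$. If $x<\frac12$, it is at least $\theta^2/2$ by Lemma 2(a).

Next,
$$\big(x(1+\lambda d)\big)^{\displaystyle\cdot}=x\big[\theta(1-\lambda+2\lambda x)+2(1-x)(1+\lambda d)-2\lambda xd\big]>0 .$$
So $Z_\lambda$ decreases from $1$ to $1-2x(r_*)<0$. It has a unique zero $r(\lambda)$, which is continuous in $\lambda$.

The number $g_\lambda(r(\lambda))$ is positive at $\lambda=0$ by Lemma 1(b), and negative at $\lambda=\sigma$. Choose $\lambda\in(0,\sigma)$ at which it vanishes. Since $g_\lambda/r^2$ is decreasing, $g_\lambda Z_\lambda\ge0$. Hence $\mathcal D[\lambda d]>0$ on $(0,r_*)$.

**Step 2: the interval $(r_*,\infty)$ when $\frac12\le\sigma\le1$.** Take $\lambda=1$. Since $g_1\le-W$ and $Z_1<0$,
$$\mathcal D[d]\ge\Phi_1+W\Big(2+2d-\frac1x\Big)=\Phi_1+\frac{2d}xW+\kappa W,\qquad\kappa:=2d+\frac{1-2b}x>0.$$
By Lemma 2(c), $W/x>3d-\theta+3b\theta$. By Lemma 2(b), $W>d^2(1-4j)$. Therefore
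$$\mathcal D[d]>(x-b)\theta^2-2(2x+1-3b)\,\theta d+\big[2x+6+\kappa(1-4j)\big]d^2 .$$

Let $\delta$ be the determinant of this quadratic form in $(\theta,d)$. We use
$$x\kappa=2x^2+2xb-2x+1-2b,\qquad x(2x+6+\kappa)=(2x+1)^2+2b(x-1),$$
and $(x-b)j\le b$. They give
$$\begin{aligned}x\delta&\ge(x-b)\big[(2x+1)^2+2b(x-1)\big]-4bx\kappa-x(2x+1-3b)^2\\&=b\big[2x^2+8x-5-b(19x-10)\big].\end{aligned}$$
Since $x>\frac34$ and $b<\frac14$, the last bracket exceeds $2x^2+\frac{13}4x-\frac52>0$. The form is positive definite, so $\mathcal D[d]>0$.

**Step 3: the interval $(r_*,\infty)$ when $\sigma<\frac12$.** Take $\lambda=\frac12$. Here $b<\frac16$, $j<\frac15$ and $g_{1/2}\le-\frac32W$. From $x+b>1$ we get $1-x<b$ and $1/x<1+j$. Hence
$$-\frac{Z_{1/2}}{x^2}=1+j+\frac{x-1}{x^2}\ge1-j^2\ge\frac{24}{25}.$$
With $l=\theta/d$ and $w=W/d^2$, identity (9) yields
$$\frac{2\,\mathcal D[d/2]}{xd^2}\ge\frac45l^2-3l+1+\frac{72}{25}w.\tag{10}$$

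If $w\ge\frac23$, the right side is at least $-\frac{45}{16}+1+\frac{48}{25}>0$.

If $w<\frac23$, Lemma 2(b) gives $j>\frac1{10}$ and $w>(5/6)^4>\frac{12}{25}$. Then
$$d/x=1+j-j/b<1-5j<\tfrac12,\qquad l>3-wd/x>\tfrac83 .$$
The right side of (10) is increasing in $l$ on this range. So it exceeds $\frac{256}{45}-7+\frac{864}{625}>0$. ∎

**Proposition 5.** *For every $2<q<6$, $\psi$ has at most two zeros. If $\psi$ decays, it has exactly one.*

*Proof.* Let $x(r_0)=\frac12$, $x(r_1)=1$ and $R=\min(r_N,r_1)$. By Lemma 1, $R>r_0$.

On $(0,r_0)$ take $M=0$, so that $\mathcal D[M]=N(1/x-2)\ge0$. On $[r_0,R)$ take $M=\theta/(4(1-x))$. By (2),
$$\mathcal D[M]=N\Big[\frac1{2(1-x)}+\frac1x-2\Big]+M\Big[\frac{2x-1}{1-x}\theta^2+(6x-3)\theta+2x\Big]\ge0 .$$
By Lemma 3, $\psi$ has at most one zero in $(0,R)$.

On $(R,\infty)$ there is an exponentially decaying $z>0$ with $Lz>0$:

- If $R=r_N$, take $z=u(x-\frac12)$. By (6), $Lz=-uN/r^2$.
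- If $R=r_1$, take $z=-(ru)'/r$. Differentiating $(ru)''+rf(u)=0$ gives $Lz=(uf'(u)-f(u))/r$.

Suppose $\psi$ has consecutive zeros $R\le a<a'\le\infty$, where $\infty$ counts as a zero if $\psi$ decays. Changing sign if necessary, assume $\psi>0$ between them. Then
$$0<\int_a^{a'}\psi\,Lz\,r^2dr=\big[r^2z\psi'\big]_a^{a'}\le0,$$
which is absurd. So $\psi$ has at most one zero in $[R,\infty)$, and none if it decays. ∎

## 5. Shooting and blow-up

For $(\alpha,t)\in(0,\infty)^2$, let $u(r;\alpha,t)$ solve
$$u''+\tfrac2ru'+f(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0.$$
The energy $H=\frac12u'^2+F(u)$ is nonincreasing in $r$. Define three sets of pairs $(\alpha,t)$:

- $\mathcal C$: those for which $u$ has a zero;
- $\mathcal P$: those for which $H$ becomes negative while $u$ is still positive;
- $\mathcal G$: all the others.

The sets $\mathcal C$ and $\mathcal P$ are open and disjoint, so $\mathcal G$ is closed. For each $t$, the pair $(\alpha,t)$ lies in $\mathcal P$ when $\alpha$ is small.

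If $s>0$ and $F(s)\ge0$, then $f(s)>0$. So outside $\mathcal P$ the function $u$ decreases as long as it is positive. On $\mathcal G$ its limit $\ell$ satisfies $f(\ell)=0$ and $F(\ell)\ge0$, so $\ell=0$. Thus $\mathcal G$ parametrizes exactly the positive solutions of (1).

**Lemma 6.** *Near each point of $\mathcal G$ there is a $C^1$ function $\Gamma(\alpha,t)$ that is negative on $\mathcal C$, zero on $\mathcal G$ and positive on $\mathcal P$. At that point:*

(a) *if $\psi\to\pm\infty$, then $\pm\partial_\alpha\Gamma>0$;*

(b) *if $\psi$ decays, then $\partial_\alpha\Gamma=0$, $\int u^{q-1}\psi<0$ and $\partial_t\Gamma<0$.*

*Hence $\mathcal G$ is a one-dimensional $C^1$ submanifold. The solution is a $C^1$ function on $\mathcal G$ with values in $H^1$.*

*Proof.* Fix $\varepsilon>0$ such that $f'\le-\frac12$ on $[-\varepsilon,\varepsilon]$ for all nearby $t$. Apply the stable manifold theorem to
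$$v''=v-tr^{2-q}|v|^{q-2}v-r^{-4}v^5,\qquad v=ru.$$
For a large fixed $R$ and nearby $(\alpha,t)$, it gives a unique small decaying solution $\tilde u$ on $[R,\infty)$ with $\tilde u(R)=u(R;\alpha,t)$. We have $0<\tilde u<\varepsilon$. Also, $\tilde u$ is $C^1$ in $(\alpha,t)$ for the norm $\sup e^{r/2}(|\tilde u|+|\tilde u'|)$. Put
$$\Gamma=u'(R)-\tilde u'(R).$$

While $|u|\le\varepsilon$, the difference $w=r(u-\tilde u)$ satisfies $w''=c(r)w$ with $c\ge\frac12$. Its initial data are $w(R)=0$ and $w'(R)=R\Gamma$. So $w$ vanishes identically if $\Gamma=0$, and otherwise it grows exponentially with the sign of $\Gamma$.

If $\Gamma<0$, then $u$ crosses zero. If $\Gamma>0$, then $u$ stays positive and returns to the level $\varepsilon$, so $(\alpha,t)\in\mathcal P$. The same argument, applied to $r(\psi-\partial_\alpha\tilde u)$, gives (a) and the first claim of (b).

Now let $\psi$ decay. By Proposition 5 it has a single zero $a$, and $a<R$ because $f'(u)<0$ on $[R,\infty)$. We have $-Lu=\rho u^{q-1}$, where $\rho=(q-2)t+4u^{6-q}$ is strictly decreasing in $r$. Since $\int\psi Lu=0$,
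$$\rho(a)\int u^{q-1}\psi=\int(\rho(a)-\rho)u^{q-1}\psi<0 .$$
Both $\partial_tu$ on $(0,R)$ and $\partial_t\tilde u$ on $(R,\infty)$ solve $Lz=u^{q-1}$, and they agree at $R$. Green's formula gives
$$\int_0^\infty u^{q-1}\psi\,r^2dr=-R^2\psi(R)\,\partial_t\Gamma.$$
As $\psi(R)<0$, we conclude that $\partial_t\Gamma<0$. ∎

**Lemma 7.** *Let $q\le4$, and let $(\alpha_n,t_n)\in\mathcal G$ with $\alpha_n\to\infty$ and $t_n$ bounded. Then $q=4$, $t_n\to t_0$ and $E_{t_n}(u_n)\to\frac13S^{3/2}$.*

*Proof.* We omit the index $n$. By (2), $\big(\log\frac{x}{r^2u^2}\big)^{\displaystyle\cdot}=\theta>0$. Also $(u^{-2})'=2x/(ru^2)$. Hence
$$u^{-2}\ge\alpha^{-2}+\beta r^2,\qquad\beta=\frac{f(\alpha)}{3\alpha^3}\sim\frac{\alpha^2}3.\tag{11}$$
By continuous dependence, $\alpha^{-1}u(s/\alpha^2)\to Q(s):=(1+s^2/3)^{-1/2}$ locally uniformly.

Put $w=\sqrt\beta\,ru$. Then $w\le1$ by (11), and (4) becomes
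$$\int_0^\infty w^2dr=\frac{\sigma t}q\int_0^\infty u^{q-2}w^2dr.\tag{12}$$
For fixed $s$ we have $w(s/\alpha^2)\to sQ(s)/\sqrt3$, and this limit tends to $1$ as $s\to\infty$. So (3) gives $\liminf\int w^2dr\ge\frac12$.

By (11), $\int_0^\infty u^2dr$ is bounded, and $u\to0$ uniformly on $[\varepsilon,\infty)$ for every $\varepsilon>0$. If $q<4$, then (12) and Hölder's inequality give
$$(1-o(1))\int_0^\infty w^2dr\le C\int_0^\varepsilon u^{q-2}dr\le C\varepsilon^{(4-q)/2}.$$
This is impossible for small $\varepsilon$. Hence $q=4$.

For large $n$ we have $w''\ge(1-\varepsilon)^2w$ on $[\varepsilon,\infty)$, so $w\le e^{-(1-\varepsilon)(r-\varepsilon)}$ there. Thus $\int w^2dr\to\frac12$. By (11) and dominated convergence,
$$\int_0^\infty u^2w^2dr\to\frac13\int_0^\infty Q^4s^2ds=\frac{\sqrt3\,\pi}4 .$$
Now (12) gives $\frac t4\cdot\frac{\sqrt3\pi}4\to\frac12$, that is, $t\to t_0$. In the same way,
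$$E_t(u)=\tfrac t4\|u\|_4^4+\tfrac13\|u\|_6^6\to\tfrac13\|Q\|_6^6=\tfrac13S^{3/2}.\qquad∎$$

## 6. Proofs of the main results

Let $T$ be the set of $t>0$ for which (1) has a positive solution. It contains all large $t$ [6, 14].

### Theorems A and B

Let $q\ge4$ and fix $t$. By Proposition 4 and Lemma 6, every $\alpha$ with $(\alpha,t)\in\mathcal G$ has an interval of $\mathcal P$ immediately to its left and an interval of $\mathcal C$ immediately to its right. So these values of $\alpha$ form a closed discrete set.

If there were two consecutive values, the interval between them would be the union of two disjoint nonempty open sets. Hence there is at most one positive solution. It is nondegenerate by Proposition 4. For $q>4$ a ground state exists for every $t$, and Theorem B follows.

Now let $q=4$. The set $T$ is open because $\partial_\alpha\Gamma\ne0$. By Lemma 7 and the bound $t\alpha^2>2$ from (4), $T\setminus\{t_0\}$ is closed in $(0,\infty)\setminus\{t_0\}$, and $\inf T>0$. By connectedness, $T\cap(0,t_0)=\emptyset$ and $T\supset(t_0,\infty)$. Since $T$ is open, $t_0\notin T$.

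Let $u_t$ be the solution for $t>t_0$. Since $t_0\notin T$, we have $u_t(0)\to\infty$ as $t\downarrow t_0$. By Lemma 7, $E_t(u_t)\to\frac13S^{3/2}$. Moreover,
$$\frac d{dt}E_t(u_t)=-\tfrac14\|u_t\|_4^4<0.$$
So $m(t)\le E_t(u_t)<\frac13S^{3/2}$ for all $t>t_0$. A ground state therefore exists, and by uniqueness it is $\pm u_t$. ∎

### Theorem C

Let $q<4$. By Lemma 7 and (4), $\mathcal G\cap\{t\le C\}$ is compact for every $C$. So $T$ is closed, and $t_q^\flat:=\min T>0$.

**Existence range.** At each point of $\mathcal G$, either $\partial_\alpha\Gamma\ne0$ or $\partial_t\Gamma<0$. In both cases $\mathcal C$ contains points with every slightly larger value of $t$.

For $t<t_q^\flat$, connectedness shows that $(\alpha,t)\in\mathcal P$ for all $\alpha$. For any $C$ and large $\alpha_C$, the connected set $(\alpha_C,\infty)\times(0,C]$ misses $\mathcal G$, so it also lies in $\mathcal P$.

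Thus, for every $t$, both small and large $\alpha$ give points of $\mathcal P$. If some $(\alpha,t)$ lies in $\mathcal C$, there are therefore at least two positive solutions at this $t$. It follows that every point of the closed set $T$ has a right neighbourhood in $T$. Hence $T=[t_q^\flat,\infty)$.

**Multiplicity.** Let $t>t_q^\flat$, and suppose that no $(\alpha,t)$ lies in $\mathcal C$. Choose $(\alpha_n,t_n)\in\mathcal G$ converging to a point $(\alpha,t)\in\mathcal G$, with $t_n<t$. At the limit point we must have $\partial_\alpha\Gamma=0$, so $\partial_t\Gamma<0$ nearby. Then
$$\Gamma(\alpha_n,t)<\Gamma(\alpha_n,t_n)=0$$
for large $n$, a contradiction. So there are at least two solutions. The statement on the Morse index is Proposition 5.

**A single curve.** The unit normal of $\mathcal G$ pointing into $\mathcal P$ is continuous. Suppose a component of $\mathcal G$ is a closed curve. Then this normal takes opposite values at the points of the component where $t$ is largest and smallest. But $\partial_\alpha\Gamma=0$ at both points, so $\partial_t\Gamma<0$ at both, a contradiction.

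By the compactness above, $t\to\infty$ at both ends of every component. Each component thus supplies at least two solutions for all large $t$. By [4, Theorem 2.1] there are exactly two, so $\mathcal G$ has one component.

**The inequality $t_q^\flat<t_q^*$.** A ground state exists at $t^*=t_q^*$ [3, 14], so $t_q^\flat\le t^*$. Suppose equality holds. By compactness, choose a positive ground state at $t^*$ with the largest central value $\alpha_0$.

Since $t^*=\min T$, case (b) of Lemma 6 applies at $(\alpha_0,t^*)$. So $\mathcal G$ is locally a graph $t=t^*+\eta(\alpha)$, with $\eta\ge0$ and $\eta(\alpha_0)=\eta'(\alpha_0)=0$. Let $u_\alpha$ be the corresponding solutions, and put
$$e(\alpha)=E_{t^*+\eta(\alpha)}(u_\alpha),\qquad n(\alpha)=\tfrac1q\|u_\alpha\|_q^q.$$
Then $e'=-n\eta'$ and $n'(\alpha_0)=\int u^{q-1}\psi<0$.

The maximum of $s\mapsto E_{t^*}(su_\alpha)=E_{t^*+\eta}(su_\alpha)+\eta s^qn$ is attained at some $s=1+O(\eta)$. Hence
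$$e(\alpha_0)=m(t^*)\le e+\eta n+C\eta^2 .$$
Equivalently, for $\alpha$ slightly larger than $\alpha_0$,
$$\int_{\alpha_0}^\alpha\eta\,(n'+2C\eta')\ge0.$$
Since $n'+2C\eta'<0$ near $\alpha_0$, we get $\eta\equiv0$ on a right neighbourhood of $\alpha_0$. Then $e$ is constant there, so these $u_\alpha$ are ground states at $t^*$. This contradicts the choice of $\alpha_0$. ∎

### Corollary D

Take $q=4$ and $t=t_0$. By Theorem A, $m(t_0)$ is not attained, so it equals $\frac13S^{3/2}$.

For $u\ne0$ put $K=\|\nabla u\|_2^2$ and $I=\int F(u)$. If $I>0$, the path $s\mapsto u(\cdot/s)$ runs from $0$ to negative energies, so it meets the Nehari manifold. Therefore
$$\tfrac13S^{3/2}<\max_{s>0}\big(\tfrac12sK-s^3I\big)=\tfrac13K\sqrt{K/(6I)}.$$
So $S^{-3}K^3>6I$, and this holds trivially when $I\le0$. Apply it to $c^{-1/2}u$ with $c>0$:
$$S^{-3}\|\nabla u\|_2^6>\|u\|_6^6+\tfrac32t_0c\|u\|_4^4-3c^2\|u\|_2^2 .$$
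Maximizing over $c$ gives the stated inequality, with constant $\frac3{16}t_0^2=4/\pi^2$.

For $t>t_0$, Pohozaev's identity for $u_t$ gives $K=6I=3m(t)<S^{3/2}$, where $I$ is now computed with parameter $t$. Hence
$$S^{-3}K^3<6I\le\|u_t\|_6^6+\tfrac3{16}t^2\,\frac{\|u_t\|_4^8}{\|u_t\|_2^2}.$$
So no constant larger than $4/\pi^2$ is admissible. ∎

## References

1. T. Akahori, S. Ibrahim, N. Ikoma, H. Kikuchi, H. Nawa, Uniqueness and nondegeneracy of ground states to nonlinear scalar field equations involving the Sobolev critical exponent in their nonlinearities for high frequencies, *Calc. Var. PDE* 58 (2019), 120.
2. T. Akahori, S. Ibrahim, H. Kikuchi, H. Nawa, Global dynamics above the ground state energy for the combined power type nonlinear Schrödinger equations with energy critical growth at low frequencies, arXiv:1510.08034.
3. T. Akahori, S. Ibrahim, H. Kikuchi, H. Nawa, Non-existence of ground states and gap of variational problems for combined power-type nonlinear scalar field equations involving the Sobolev critical exponent in three space dimensions, arXiv:2112.05398.
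4. T. Akahori, S. Ibrahim, H. Kikuchi, M. Shibata, J. Wei, Classification and qualitative properties of positive solutions to double-power nonlinear stationary Schrödinger equations, arXiv:2510.12484.
5. T. Akahori, M. Murata, Nondegeneracy of ground states for nonlinear scalar field equations involving the Sobolev-critical exponent at high frequencies in three and four dimensions, *Nonlinear Anal.* (2023).
6. C. O. Alves, M. A. S. Souto, M. Montenegro, Existence of a ground state solution for a nonlinear scalar field equation with critical growth, *Calc. Var. PDE* 43 (2012), 537–554.
7. F. V. Atkinson, L. A. Peletier, Emden–Fowler equations involving critical exponents, *Nonlinear Anal.* 10 (1986), 755–776.
8. M. Coles, S. Gustafson, Solitary waves and dynamics for subcritical perturbations of energy critical NLS, *Publ. RIMS* 56 (2020), 647–699.
9. J. Dávila, M. del Pino, I. Guerra, Non-uniqueness of positive ground states of non-linear Schrödinger equations, *Proc. London Math. Soc.* 106 (2013), 318–344.
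10. B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$, *Adv. Math. Suppl. Stud.* 7A (1981), 369–402.
11. M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989), 243–266.
12. P. Pucci, J. Serrin, Uniqueness of ground states for quasilinear elliptic operators, *Indiana Univ. Math. J.* 47 (1998), 501–528.
13. L. Song, W. Zou, Uniqueness of positive solutions of double-power nonlinear stationary Schrödinger equations: the fixed frequency case and the fixed mass case, arXiv:2609.15882.
14. J. Wei, Y. Wu, On some nonlinear Schrödinger equations in $\mathbb R^N$, *Proc. Roy. Soc. Edinburgh Sect. A*, published online 2022.
15. J. Zhang, W. Zou, A Berestycki–Lions theorem revisited, *Commun. Contemp. Math.* 14 (2012), 1250033.
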